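\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
{\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\csm}{c_{\text{\rm SM}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title{Negative Chern classes of graph hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi and Marcolli conjectured that the Chern-Schwartz-MacPherson
class of a graph hypersurface has nonnegative coefficients. We show
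that this is true up to codimension three, and false in codimension
four for almost all graphs. The conjecture also fails for infinitely
many regular graphs of each valence at least three, and for infinitely
many primitive graphs of $\phi^4$ theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a graph with $n$ edges and first Betti number $d\ge 1$. The
{\em graph hypersurface\/} $X_G\subset\Pbb^{n-1}$ is the zero locus of
the degree $d$ polynomial
$$\Psi_G=\sum_T\prod_{e\notin T}t_e\quad,$$
where $T$ ranges over the maximal spanning forests of $G$. This is the
polynomial appearing in the parametric form of the Feynman integral
of~$G$. We work over $\Cbb$, and write
$$\csm(X_G)=a_1H+a_2H^2+\dots+a_{n-1}H^{n-1}$$
for the push-forward to $\Pbb^{n-1}$ of the {\em
Chern-Schwartz-MacPherson\/} class of $X_G$, where $H$ is the
hyperplane class.

In \cite{AM09}, Conjecture~1.5, Paolo Aluffi and Matilde Marcolli
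proposed that {\em $a_j\ge 0$ for every graph and every $j$.\/} They
proved this for the banana graphs, and checked further cases by
computer. More families were treated by Judson Stryker \cite{Str}, and
tools for computing the classes were developed in \cite{AM11} and
\cite{Alu12}. A different conjecture, predicting that
$|\chi(\Pbb^{n-1}\smallsetminus X_G)|\le 1$, was disproved in
\cite{DPSW}. To our knowledge the positivity conjecture has remained
open. In this article we disprove it.

\subsection{}
The coefficients $a_1$, $a_2$, $a_3$ are indeed nonnegative for all
graphs. However, if $G$ is simple and $3$-connected, with $v+1$
vertices, we find that
$$a_4=\frac d{12}\left(-d^3+4d^2v+2v^3-6dv-6v^2+d+6v\right)\quad.$$
This is negative whenever the average valence of $G$ is at least~$11$,
so almost every graph is a counterexample. For the complete graph on
ten vertices, $a_4=-2646$.

The graphs of interest in physics have small valence, and one could
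hope to rescue the conjecture by restricting to them. This is not
possible. We prove that a negative coefficient occurs, in bounded
codimension, for every graph with valences $\ge 3$ and sufficiently
large girth and cyclic connectivity. Such graphs may be chosen to be
trivalent, or to be primitive log-divergent graphs of $\phi^4$ theory.

\subsection{}
Both results come from comparing $\Psi_G$ with the determinant of a
generic symmetric $d\times d$ matrix. By a formula from \cite{Alu03},
the class of a hypersurface is determined by the projective degrees of
its gradient map. We show that the first few of these degrees are the
same for the two polynomials, and that the range of agreement grows
with the cyclic connectivity of~$G$.

The description of $X_G$ as a symmetric degeneracy locus is standard,
see \cite{BEK} and \cite{Pat}. The earlier result closest to our
comparison is the theorem of Graham Denham, Mathias Schulze, and Uli
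Walther \cite{DSW} that, for a connected matroid of rank at least two,
the second degeneracy scheme is reduced of the expected
codimension~$3$. The projective degrees of the generic symmetric
determinant have been studied in algebraic statistics, see \cite{SU}
and \cite{MMMSV}.

\subsection{}
The comparison is set up in \S\ref{comp}, where it is reduced to a
transversality condition. In \S\ref{four} we verify this condition in
low codimension and compute $a_1,\dots,a_4$; a reader who only wants a
counterexample may stop there. Graphs of small valence are treated in
\S\ref{sparse}. The argument uses two estimates for large symmetric
determinants, whose proof is postponed to \S\ref{large}. Examples are
collected in \S\ref{examples}.

\section{Comparison with the generic symmetric determinant}\label{comp}

\subsection{}\label{polar}
Let $F$ be a nonconstant homogeneous polynomial in $n$ variables,
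defining $X\subset\Pbb^{n-1}$. Consider the closure in
$\Pbb^{n-1}\times\Pbb^{n-1}$ of the graph of the gradient map of~$F$,
and let $H$, $H'$ be the two hyperplane classes. We denote by
$\mu_i(F)$ the degree of $H^{n-1-i}{H'}^i$ on this variety, with
$\mu_i(F)=0$ for $i\ge n$. Set
$$M_F(z)=\sum_i\mu_i(F)z^i\quad,\qquad
s_F(H)=\frac 1{1+H}\,M_F\!\left(\frac{-H}{1+H}\right)\quad.$$
We need three known facts.
\begin{itemize}
\item By \cite{Alu03}, Theorem~2.1,
\begin{equation}\label{csmform}
\csm(X)=(1+H)^n\left(1-s_F(H)\right)\quad\text{in }\Zbb[H]/(H^n)\quad.
\end{equation}
\item For a general linear subspace $\Pbb^i\subset\Pbb^{n-1}$,
\begin{equation}\label{euler}
\chi(\Pbb^i\smallsetminus X)=\mu_0(F)-\mu_1(F)+\dots+(-1)^i\mu_i(F)
\end{equation}
(\cite{DP}; \cite{Huh}, Theorem~9).
\item The sequence $\mu_i(F)$ is log-concave and has no internal zeros
(\cite{Huh}, Theorem~21). Since $\mu_0=1$ and $\mu_1<\deg F$, it
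follows that $\mu_{i+1}\le(\deg F)\,\mu_i$ for all~$i$.
\end{itemize}

\subsection{}
When $F$ is the determinant of the generic symmetric $d\times d$
matrix, we write $\mu_i(d)$, $M_d$, $s_d$. The number $\mu_i(d)$ is
called $\phi(d,i+1)$ in \cite{SU} and \cite{MMMSV}. Its first values
are known (see \cite{SU}):
$$\mu_1(d)=d-1\,,\quad \mu_2(d)=(d-1)^2\,,\quad
\mu_3(d)=\tfrac 16(d-1)(d-2)(5d-3)\,,$$
$$\mu_4(d)=\tfrac 1{12}(d-1)(d-2)(7d^2-19d+6)\quad.$$
The coefficient of $H^j$ in $s_d$ is $(-1)^j\sum_i\binom ji\mu_i(d)$,
so
\begin{equation}\label{sd}
s_d(H)=1-dH+d^2H^2-\frac{5d^3+d}6\,H^3+\frac{7d^4+5d^2}{12}\,H^4
-\cdots\quad.
\end{equation}

\subsection{}\label{bad}
Orient the edge set $E$ of $G$, and let $W=H_1(G,\Cbb)\subset\Cbb^E$
be the kernel of the boundary map $\partial$. Its orthogonal $W^\perp$
for the standard bilinear form consists of the coboundaries
$\delta\varphi$ of functions $\varphi$ on the vertices. We write
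$x\star y$ for the coordinatewise product in $\Cbb^E$. Consider the
linear map
$$q:\Cbb^E\to S:=\Sym^2W^*\quad,\qquad
q_t(x,y)=\sum_et_ex_ey_e\quad.$$
Then $\Psi_G(t)=\det q_t$, in a basis of $H_1(G,\Zbb)$ (see
\cite{BEK}, \S2). The null space of $q_t$ is
$$N_t=\{x\in W\,|\,t\star x\in W^\perp\}\quad.$$

Stratify $S$ by rank. The strata are the orbits of $GL(W)$, so this is
a Whitney stratification. The tangent space at $q_t$ to its stratum
consists of the forms vanishing on $N_t\times N_t$. Thus $q$ is
transversal to the stratification at $t$ if and only if the restriction
$\Cbb^E\to\Sym^2N_t^*$ is onto; dually, if and only if
\begin{equation}\label{had}
\Sym^2N_t\to\Cbb^E\quad,\qquad xy\mapsto x\star y
\end{equation}
is injective. We let $\cB_G\subset\Cbb^E$ be the set of points where
this fails. It is a constructible cone, and it is closed by Whitney's
condition~(a). If it is empty, its codimension is taken to be infinite.

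\subsection{}
The codimension of $\cB_G$ controls how far the class of $X_G$ agrees
with the generic one.

\begin{prop}\label{compare}
Assume $j<n$ and $\codim\cB_G>j$. Then $\mu_i(\Psi_G)=\mu_i(d)$ for
$i\le j$, and hence
$$\csm(X_G)\equiv(1+H)^n\left(1-s_d(H)\right)\mod H^{j+1}\quad.$$
\end{prop}

\begin{proof}
Fix $i\le j$, and let $\mathcal H=\Hom(\Cbb^{i+1},S)$. The evaluation
map $(\Cbb^{i+1}\smallsetminus 0)\times\mathcal H\to S$ is a
submersion, so the rank of $f(p)$ defines a Whitney stratification of
the space $\Pbb^i\times\mathcal H$ of pairs $(p,f)$. The projection to
$\mathcal H$ is proper. It is a submersion on all strata precisely over
the set $\mathcal T$ of maps which are transversal to the rank
stratification away from~$0$. This set is Zariski open, hence
connected. By Thom's first isotopy lemma, the number
$$\chi(f):=\chi\left(\{p\in\Pbb^i\,|\,\det f(p)\ne 0\}\right)$$
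is the same for all $f\in\mathcal T$.

For general $f$, we have $\chi(f)=\sum_{l\le i}(-1)^l\mu_l(d)$ by
\eqref{euler}. (If $i\ge\dim S$, the set in question is a bundle of
affine spaces over the complement of the determinant in $\Pbb S$, and
the formula still holds.)

Now let $\Lambda\subset\Cbb^E$ be a general subspace of dimension
$i+1$. By hypothesis it meets $\cB_G$ at most in~$0$. Away from $0$ it
is transversal to the inverse images of the rank strata, by Bertini.
Therefore $q|_\Lambda\in\mathcal T$, and \eqref{euler} gives
$$\sum_{l\le i}(-1)^l\mu_l(\Psi_G)=\chi(q|_\Lambda)
=\sum_{l\le i}(-1)^l\mu_l(d)\quad.$$
As this holds for all $i\le j$, the first assertion follows. The second
one is then a consequence of \eqref{csmform}.
\end{proof}

\section{The first four coefficients}\label{four}

\subsection{}
In low codimension, transversality can only fail for one reason: the
null space contains two cycles with disjoint supports. Such pairs are
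also the obstruction to $1$-genericity of the matrix $q_t$,
cf.~\cite{BM}, \S4. The last step of the following proof is Hopf's
classical lemma on bilinear maps.

\begin{lemma}\label{hopf}
Let $Y$ be a component of $\cB_G$ of codimension at most~$4$ in
$\Cbb^E$. For general $t\in Y$, there are nonzero vectors $x,y\in N_t$
with $x\star y=0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is nonsingular at $t$, and that $r=\dim N_t$ is
constant along $Y$ near~$t$. If $\tau$ is tangent to $Y$ at $t$, then
$q_\tau$ is tangent to the stratum of $q_t$; that is,
$\sum_e\tau_ex_ey_e=0$ for all $x,y\in N_t$. So the image $I$ of
\eqref{had} is orthogonal to the tangent space to $Y$, and
$\dim I\le 4$.

The map \eqref{had} is not injective, while $x\star x\ne 0$ for
$x\ne 0$. Hence $r\ge 2$, and $\dim I\le 2$ if $r=2$. In all cases
$\dim I\le 2r-2$. The condition $x\star y=0$ therefore amounts to at
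most $2r-2$ equations of bidegree $(1,1)$ on
$\Pbb^{r-1}\times\Pbb^{r-1}$, and these have a common solution.
\end{proof}

\subsection{}
For $A\subset E$, let
$$\kappa(A)=|A|-\dim(W\cap\Cbb^A)-\dim(W^\perp\cap\Cbb^A)\quad.$$
In terms of the rank function of the cycle matroid of $G$, this is the
usual connectivity function $\rk A+\rk(E\smallsetminus A)-\rk E$. We
call $G$ {\em $2$-connected\/} if any two edges lie on a common cycle;
multiple edges are allowed. In this case $\kappa(A)\ge 1$ for
$\emptyset\ne A\ne E$. If $G$ is simple and $3$-connected, then
$\kappa(A)\ge 2$ whenever $A$ and $E\smallsetminus A$ both have at least
two elements (\cite{Oxl}, Chapters 4 and~8).

\begin{prop}\label{codim}
If $G$ is $2$-connected, then $\codim\cB_G\ge 4$. If $G$ is simple and
$3$-connected, then $\codim\cB_G\ge 5$.
\end{prop}

\begin{proof}
Suppose that $N_t$ contains a vector $x$ with support exactly
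$A\ne\emptyset$. Then $x\in W\cap\Cbb^A$, the vector $u=t\star x$ lies
in $W^\perp\cap\Cbb^A$, and $t_e=u_e/x_e$ for $e\in A$. These ratios do
not change if $x$ and $u$ are scaled by the same factor. Hence
$(t_e)_{e\in A}$ lies in a subset of $\Cbb^A$ of codimension at least
$\kappa(A)+1$, depending only on~$A$.

Let $Y$ be a component of $\cB_G$ of codimension $\le 4$. By
Lemma~\ref{hopf}, there are disjoint nonempty sets $A$, $A'$ which are
supports of vectors in $N_t$ for a dense set of $t\in Y$. The two
resulting conditions involve disjoint sets of coordinates, so
$$\codim Y\ge\kappa(A)+\kappa(A')+2\quad.$$
This is at least $4$ if $G$ is $2$-connected. Each of $A$, $A'$
contains a cycle; so if $G$ is simple and $3$-connected the bound is at
least~$6$, and no such component $Y$ exists.
\end{proof}

\subsection{}
We can now compute. Put $v=n-d$, so that a connected graph has $v+1$
vertices.

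\begin{theorem}\label{main}
If $G$ is $2$-connected and $n\ge 4$, then
$$a_1=d\,,\qquad a_2=dv\,,\qquad
a_3=\frac d6\big(3v(v-1)+(d-1)(2d-1)\big)\quad.$$
If $G$ is simple and $3$-connected, then moreover
$$a_4=\frac d{12}\left(-d^3+4d^2v+2v^3-6dv-6v^2+d+6v\right)\quad.$$
\end{theorem}

\begin{proof}
By Proposition~\ref{codim}, we may apply Proposition~\ref{compare} with
$j=3$ in the first case and $j=4$ in the second. Using \eqref{sd}, we
get $a_1=d$, $a_2=nd-d^2$, and
$$\aligned
a_3&=\binom n2d-nd^2+\frac{5d^3+d}6\quad,\\
a_4&=\binom n3d-\binom n2d^2+n\,\frac{5d^3+d}6-\frac{7d^4+5d^2}{12}
\quad.
\endaligned$$
Substituting $n=d+v$ gives the stated expressions.
\end{proof}

\begin{corol}\label{dense}
If $G$ is simple and $3$-connected, with average valence at least~$11$,
then $a_4<0$. In particular, the proportion of simple graphs on $m$
labeled vertices satisfying the positivity conjecture tends to $0$ as
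$m\to\infty$.
\end{corol}

\begin{proof}
We have $2n\ge 11(v+1)$, so $d>\frac 92v$. Then
$d^3-4d^2v>\frac{81}8v^3>2v^3$, and clearly $6dv+6v^2>d+6v$. Hence
$a_4<0$. Almost all graphs on $m$ vertices are $3$-connected and have
average valence at least $m/3$.
\end{proof}

\subsection{}
No counterexample exists in smaller codimension.

\begin{corol}\label{three}
For every graph, $a_j\ge 0$ for $j\le 3$.
\end{corol}

\begin{proof}
Consider the polynomial $(1+H)^ns_{\Psi_G}(H)=\sum u_jH^j$. By
\eqref{csmform}, $a_j=\binom nj-u_j$ for $j<n$. So it suffices to prove
that
\begin{equation}\label{ineq}
u_0=1\,,\qquad 0\le u_1\le n\,,\qquad 0\le u_2\le\binom n2\,,\qquad
u_3\le\binom n3\quad.
\end{equation}
By \cite{AM11}, Theorem~3.6 and Proposition~3.7, this polynomial is the
product of the corresponding polynomials for the blocks of $G$, where a
bridge contributes $1+H$. The conditions \eqref{ineq} are preserved
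when polynomials are multiplied and the values of $n$ are added. Thus
we may assume that $G$ is a block.

The blocks with $n\le 3$ are the loop, the bridge, the double edge, the
triangle, and the triple edge. Their polynomials are $1$, $1+H$, $1+H$,
$(1+H)^2$, and $1+H+H^2$, which satisfy \eqref{ineq}. For $n\ge 4$,
Theorem~\ref{main} shows that $a_1,a_2,a_3\ge 0$. It also gives
$u_1=v\ge 0$, and $u_2=\binom n2-dv\ge\binom n2-\frac{n^2}4\ge 0$.
\end{proof}

\section{Graphs of small valence}\label{sparse}

\subsection{}
For large $3$-connected simple graphs of valence $3$ or $4$, the
coefficient $a_4$ is positive, and we have to look further into the
class.

A {\em separation\/} of $G$ is a pair $(A,B)$ of edge-disjoint
subgraphs with union $G$. Its {\em order\/} is the number of vertices
common to $A$ and $B$. We will say that $G$ is {\em $k$-robust\/} if
\begin{itemize}
\item every vertex has valence at least $3$;
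\item every cycle has length greater than $k$;
\item in every separation of order at most $k$, one of the two sides is
a forest.
\end{itemize}
Such a graph is connected, since each of its components contains a
cycle. Robust graphs of any given valence are plentiful, see
Example~\ref{regular}.

\begin{theorem}\label{sparsethm}
There is an integer $k$ such that, for every $k$-robust graph, $a_j<0$
for some $j\le k$.
\end{theorem}

The proof occupies the rest of this section. It is by a limiting
argument, and does not give a value for~$k$.

\subsection{Networks}
A {\em $K_h$-minor\/} of a graph is a family of $h$ disjoint connected
sets of vertices, the {\em branch sets,\/} any two of which are joined
by an edge. It is {\em rooted\/} at a set $Z$ of $h$ vertices if each
branch set contains one vertex of~$Z$.

Let $B$ be a connected graph and $Z$ a nonempty set of vertices. For
$t\in\Cbb^{E(B)}$, set
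$$L_t=\{y\in\Cbb^{E(B)}\,|\,\partial y\text{ is supported on }Z,
\text{ and }t\star y\text{ is a coboundary}\}\quad.$$
These are the currents in the network $B$, with resistances $t_e$ and
terminals $Z$. The form $R_w$ used below is the response matrix of
electrical network theory, as in~\cite{CIM}.

\begin{lemma}\label{network}
If $B$ has a complete minor rooted at $Z$, then for general $t$ the map
$\Sym^2L_t\to\Cbb^{E(B)}$, $xy\mapsto x\star y$, is injective.
\end{lemma}

\begin{proof}
Let $w_e=1/t_e$, and let $P$ be the space of functions on $Z$ modulo
constants. For positive $w$, and hence for general $w$, each function
$\varphi$ on $Z$ has a unique extension $\tilde\varphi$ to $V(B)$ such
that $\partial(w\star\delta\tilde\varphi)$ is supported on~$Z$. The
assignment $\varphi\mapsto y=w\star\delta\tilde\varphi$ is then an
isomorphism $P\to L_t$. Consider the quadratic form
$$R_w(\varphi)=\sum_ew_e\,(\delta\tilde\varphi)_e^2$$
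on $P$. Since $\tilde\varphi$ is a critical point of this sum among all
extensions of $\varphi$,
$$\frac{\partial R_w}{\partial w_e}(\varphi)
=(\delta\tilde\varphi)_e^2=t_e^2\,y_e^2\quad.$$
We have to show that the forms $y_e^2$ span $\Sym^2L_t^*$; that is,
that the rational map $w\mapsto R_w\in\Sym^2P^*$ has surjective
differential at a general point. By generic smoothness, it is enough to
show that this map is dominant.

As $B$ is connected, we may enlarge the branch sets so that they
partition $V(B)$. Choose a positive number $c_{zz'}$ for each pair of
distinct vertices of $Z$. Give positive weights, with sum $c_{zz'}$, to
the edges joining the branch sets of $z$ and $z'$. Give weight $\omega$
to all edges inside branch sets.

For real $\varphi$, the extension $\tilde\varphi$ minimizes the sum
defining $R_w$. Comparing with the extension which is constant on
branch sets, we get
$$R_w(\varphi)\le\sum c_{zz'}\left(\varphi(z)-\varphi(z')\right)^2
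\quad.$$
As $\omega\to\infty$, this bound forces $\tilde\varphi$ to converge to
that extension, and hence $R_w(\varphi)$ converges to the right-hand
side. The forms $(\varphi(z)-\varphi(z'))^2$ are a basis of
$\Sym^2P^*$, so these limits are Zariski dense.
\end{proof}

\subsection{Transversality in high codimension}
We use two results on graph minors.
\begin{itemize}
\item[(T)] For every $h$, a graph with valences $\ge 3$ and
sufficiently large girth has a $K_h$-minor (Thomassen, \cite{Tho}).
\item[(RS)] For every $r$ there is an $h(r)$ with the following
property. Let $B$ be a graph with a $K_h$-minor, $h\ge h(r)$, and let
$Z$ be a set of $r$ vertices. Assume there is no separation $(B_1,B_2)$
of order $<r$ such that $B_1$ contains $Z$ and is disjoint from some
branch set. Then $B$ has a complete minor rooted at $Z$ (Robertson and
Seymour, \cite{RS}; this formulation is \cite{GM}, Lemma~6.3).
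\end{itemize}

\begin{prop}\label{robust}
For every $j\ge 1$ there is a $k$ such that $\codim\cB_G>j$ for all
$k$-robust graphs~$G$.
\end{prop}

\begin{proof}
Let $h=2j+\max\{3,h(1),\dots,h(2j)\}$. By (T), we can choose $k\ge 2j$
so that every $k$-robust graph $G$ has a $K_h$-minor; fix one. Suppose
that $\cB_G$ has a component $Y$ of codimension $\le j$. Choosing a
transcendence basis of $\Cbb(Y)$ among the coordinates, we find a set
$F\subset E$ with $1\le|F|\le j$ such that $Y$ dominates
$\Cbb^{E\smallsetminus F}$.

Consider the separations $(A,B)$ such that $A$ contains $F$ and is
disjoint from some branch set. There is one of order $\le 2j$, in which
$A$ consists of $F$ and its endpoints. Choose one of minimal order $r$,
and let $Z=V(A)\cap V(B)$. As $G$ is connected, $1\le r\le 2j$.

The branch sets which miss $Z$ are connected and pairwise adjacent, and
one of them is disjoint from $A$; so all of them are. They form a
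complete minor of $B$ with at least $h-2j$ branch sets. If $(B_1,B_2)$
were a separation of $B$ of the kind excluded in (RS), then
$(A\cup B_1,B_2)$ would contradict the minimality of~$r$. Therefore $B$
has a complete minor rooted at~$Z$. Every component of $B$ meets $Z$,
so $B$ is connected. Also $B$ contains a cycle, since $h-2j\ge 3$.
Robustness now implies that $A$ is a forest.

As $E(B)$ is disjoint from $F$, there is a point $t\in Y$ whose
restriction $t'$ to $E(B)$ satisfies the conclusion of
Lemma~\ref{network}. Restriction to $E(B)$ maps $N_t$ to $L_{t'}$. This
map is injective, because no nonzero cycle is supported on~$A$. Hence
\eqref{had} is injective at $t$, contradicting $t\in\cB_G$.
\end{proof}

\subsection{Passing to the limit}
The remaining input concerns only the generic determinant. We will
prove in Propositions \ref{bounded} and~\ref{growth} that
\begin{gather}
0<s_d(H)<1\quad\text{for all real $H>0$}\quad;\label{est1}\\
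\liminf_{d\to\infty}\frac{\mu_i(d)}{d^i}\ge\frac 1{(2r+2)^i}
\quad\text{for $i=\binom{r+1}2$}\quad.\label{est2}
\end{gather}
Positivity together with \eqref{est1} would force a certain limit
series to have exponential growth, and \eqref{est2} shows that it grows
faster.

\begin{proof}[Proof of Theorem~\ref{sparsethm}]
Assume that for every $k$ there is a $k$-robust graph with $a_j\ge 0$
for all $j\le k$. Such a graph has $n>k$ edges and at most $2n/3$
vertices, so $d>n/3$. Passing to a subsequence, we may assume that as
$k\to\infty$
$$d/n\to\rho\in[\tfrac 13,1]\quad,\qquad
\mu_i(d)/d^i\to m_i\quad\text{for all $i$}\quad.$$
By \S\ref{polar}, the sequence $m_i$ is nonincreasing and log-concave,
with $m_0=1$. By \eqref{est2}, all $m_i$ are positive. The ratios
$m_{i+1}/m_i$ are then nonincreasing, with a limit $\theta\ge 0$.

For fixed $j$ and large $k$, Propositions \ref{compare}
and~\ref{robust} give
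$$a_j=\binom nj-\sum_{i=0}^j(-1)^i\mu_i(d)\binom{n-1-i}{j-i}\quad.$$
Dividing by $n^j$ and taking the limit, we obtain
\begin{equation}\label{pj}
p_j:=\frac 1{j!}-\sum_{i=0}^j\frac{m_i(-\rho)^i}{(j-i)!}\ge 0
\quad\text{for all $j$}\quad.
\end{equation}

Suppose first that $\theta>0$. For fixed $l$, the ratio $m_{j-l}/m_j$
is at most $\theta^{-l}$, and tends to $\theta^{-l}$ as $j\to\infty$.
By dominated convergence, the sum in \eqref{pj} equals
$$m_j(-\rho)^j\left(e^{-1/(\rho\theta)}+o(1)\right)\quad.$$
Since $m_j\ge\theta^j$, this exceeds $1/j!$ for large even $j$,
contradicting \eqref{pj}.

So $\theta=0$, and $\Phi(x)=\sum m_i(-x)^i$ is an entire function.
Given $\epsilon>0$, choose $i_0$ with $m_{i_0+1}<\epsilon\,m_{i_0}$.
For large $k$, log-concavity gives
$\mu_{i+1}(d)\le\epsilon d\,\mu_i(d)$ for all $i\ge i_0$. It follows
that $M_d(-x/d)\to\Phi(x)$ uniformly on compact sets, and therefore
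$s_d(x/d)\to\Phi(x)$. By \eqref{est1}, $\Phi(x)\ge 0$ for $x>0$.

The entire function
$$P(x)=e^x\left(1-\Phi(\rho x)\right)=\sum_jp_jx^j$$
has nonnegative coefficients. So $|P(-x)|\le P(x)\le e^x$ for $x>0$,
and
$$m_i(\rho x)^i\le\Phi(-\rho x)=1-e^xP(-x)\le 2e^{2x}\quad.$$
Taking $x=i$ gives $m_i^{1/i}\le 2e^2/(\rho i)$ for all $i\ge 1$. For
$i=\binom{r+1}2$ with $r$ large, this contradicts \eqref{est2}.
\end{proof}

\section{Large symmetric determinants}\label{large}

\subsection{}
We first write $M_d$ as an integral. For $\lambda\in\Rbb^d$, let
$\Delta(\lambda)=\prod_{a<b}(\lambda_b-\lambda_a)$. Let $\lambda^+$ be
the sum of the positive entries of $\lambda$, and let $-\lambda^-$ be
the sum of the negative ones. Set
\begin{equation}\label{selberg}
\aligned
\mathcal L(p,c)&=\int_{0<x_1<\dots<x_p}\Delta(x)\prod_ax_a^ce^{-x_a}\,dx\\
&=\pi^{-p/2}\prod_{l=0}^{p-1}\Gamma\left(c+1+\tfrac l2\right)
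\Gamma\left(\tfrac{l+1}2\right)\quad;
\endaligned
\end{equation}
the evaluation is the Laguerre case of Selberg's integral (\cite{Meh},
Chapter~17).

The next statement is obtained by the method used by Michel Brion
\cite{Bri} to compute degrees on spherical varieties. It is closely
related to the Pfaffian formulas for $\mu_i(d)$ in \cite{MMMSV}.

\begin{prop}\label{integral}
For real $z>0$,
$$(1+z)M_d(z)=\frac 1{\mathcal L(d,0)}
\int_{\lambda_1<\dots<\lambda_d}\Delta(\lambda)\,
e^{-\lambda^+-\lambda^-/z}\,d\lambda\quad.$$
\end{prop}

\begin{proof}
Let $D=\binom{d+1}2$. The gradient map of the determinant is, up to a
linear change of coordinates, the map $A\mapsto A^{-1}$ on
$\Pbb^{D-1}$. Let $R=\bigoplus R_{a,b}$ be the bihomogeneous coordinate
ring of its graph. We identify $R_{a,b}$ with the space of functions
$f(A,A^{-1})$ on invertible symmetric matrices, with $f$ of bidegree
$(a,b)$. Since the trace of $AA^{-1}$ is a nonzero constant,
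$R_{a,b}\subset R_{a+1,b+1}$.

As is well known, the ring of regular functions on invertible symmetric
matrices is the direct sum of the irreducible $GL_d$-modules
$V_{2\lambda}$, one for each dominant $\lambda\in\Zbb^d$. A highest
weight vector of $V_{2\lambda}$ is a product of leading principal
minors of $A$, of total degree $\lambda^+$, and of trailing principal
minors of $A^{-1}$, of total degree $\lambda^-$. So
$V_{2\lambda}\subset R_{\lambda^++c,\lambda^-+c}$ for all $c\ge 0$.

Conversely, the entries of $A$ have weights $e_i+e_j$, and those of
$A^{-1}$ have weights $-e_i-e_j$. So if $2\lambda$ is a weight of
$R_{a,b}$, then $\lambda^+\le a$ and $\lambda^+-\lambda^-=a-b$.
Therefore, for $\epsilon>0$,
$$\sum_{a,b}\dim R_{a,b}\,e^{-\epsilon(a+b/z)}
=\frac 1{1-e^{-\epsilon(1+1/z)}}
\sum_\lambda\dim V_{2\lambda}\,e^{-\epsilon(\lambda^++\lambda^-/z)}
\quad.$$

Now let $\epsilon\to 0$. For large $a$ and $b$, $\dim R_{a,b}$ is a
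polynomial with leading form
$$\sum_i\mu_i(d)\,\frac{a^{D-1-i}\,b^i}{(D-1-i)!\,i!}\quad.$$
The inclusions $R_{a,b}\subset R_{a+1,b+1}$ show that
$\dim R_{a,b}=O((1+a+b)^{D-1})$ for all $a,b$. Hence the left-hand side
is asymptotic to $\epsilon^{-D-1}zM_d(z)$.

By Weyl's formula, $\dim V_{2\lambda}$ is a polynomial in $\lambda$
whose leading form is $C|\Delta(\lambda)|$ on the dominant chamber, for
a constant $C>0$. Viewing the sum over $\lambda$ as a Riemann sum, the
right-hand side is asymptotic to $\epsilon^{-D-1}\frac z{1+z}\,C$ times
the integral in the statement. This proves the formula up to a factor
independent of $z$, and letting $z\to 0$ determines the factor.
\end{proof}

\subsection{}
Split the integral according to the number $r$ of negative entries, and
write these as $-zy_r<\dots<-zy_1$. We get
\begin{equation}\label{split}
\mathcal L(d,0)\,(1+z)M_d(z)=\sum_{r=0}^dJ_r(z)\quad,
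\end{equation}
where
$$J_r(z)=z^r\int\Delta(-zy_r,\dots,-zy_1,x_1,\dots,x_{d-r})\,
e^{-\sum y_b-\sum x_a}\,dy\,dx$$
and the integral is over $0<y_1<\dots<y_r$, $0<x_1<\dots<x_{d-r}$.
Each $J_r$ is a polynomial in $z$. So \eqref{split} holds for all $z$,
including negative values.

\begin{prop}\label{bounded}
For real $H>0$,
$$s_d(H)=\frac 1{\mathcal L(d,0)}\int_{0<\xi_1<\dots<\xi_d}
\Delta(\xi)\,e^{-\sum\xi_i}
\prod_{i=1}^d\left(1+(-1)^ie^{-\xi_i/H}\right)d\xi\quad.$$
In particular, $0<s_d(H)<1$.
\end{prop}

\begin{proof}
Put $z=-H/(1+H)$, so that $(1+z)M_d(z)=s_d(H)$. In $J_r(z)$ substitute
$u_b=-zy_b$. Then $u_b>0$ and $y_b=u_b+u_b/H$, so
$$J_r(z)=(-1)^r\int\Delta(u_r,\dots,u_1,x_1,\dots,x_{d-r})\,
e^{-\sum u_b-\sum x_a}\,e^{-\sum u_b/H}\,du\,dx\quad.$$
Arrange the numbers $u_b$ and $x_a$ in increasing order as
$\xi_1<\dots<\xi_d$, and let $I\subset\{1,\dots,d\}$ be the set of
positions taken by the $u_b$. The argument of $\Delta$ is a permutation
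of $\xi$ with $\sum_{i\in I}(i-1)$ inversions. Thus the region
corresponding to $I$ contributes the integral of
$$\Delta(\xi)\,e^{-\sum\xi_i}\prod_{i\in I}(-1)^ie^{-\xi_i/H}\quad.$$
Adding over all $I$ gives the formula.

All factors in the product are positive, and those with $i$ odd are
less than~$1$. Since $\xi_{2l-1}<\xi_{2l}$, we also have
$(1-e^{-\xi_{2l-1}/H})(1+e^{-\xi_{2l}/H})<1$. So the product lies
between $0$ and $1$, and $s_d(H)$ is its average for a probability
measure.
\end{proof}

\subsection{}
The second estimate only requires the lowest term of each $J_r$. (The
number which appears is the degree of the variety of symmetric matrices
of corank $\ge r$, cf.~\cite{HT}; we will not need this.)

\begin{prop}\label{growth}
If $r\ge 1$ and $i=\binom{r+1}2$, then
$\liminf_{d\to\infty}\mu_i(d)/d^i\ge(2r+2)^{-i}$.
\end{prop}

\begin{proof}
Factoring the Vandermonde determinant,
$$J_r(z)=z^i\int\Delta(y)\Delta(x)\prod_{a,b}(x_a+zy_b)\,
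e^{-\sum y_b-\sum x_a}\,dy\,dx\quad.$$
So all terms in \eqref{split} have nonnegative coefficients, and the
coefficient of $z^i$ in $J_r$ is $\mathcal L(r,0)\mathcal L(d-r,r)$. By
\eqref{selberg},
$$\mu_i(d)+\mu_{i-1}(d)\ge
\frac{\mathcal L(r,0)\,\mathcal L(d-r,r)}{\mathcal L(d,0)}
=\prod_{l=0}^{r-1}
\frac{\Gamma\left(\frac{l+1}2\right)}{\Gamma\left(\frac{r+l+2}2\right)}
\cdot\frac{\Gamma\left(\frac{d+l+2}2\right)}
{\Gamma\left(\frac{d-r+l+1}2\right)}\quad.$$
In each of the two quotients, the arguments differ by $(r+1)/2$. The
first quotient is at least $(r+1)^{-(r+1)/2}$, because
$(\log\Gamma)'(x)<\log x$. The second is asymptotic to
$(d/2)^{(r+1)/2}$ as $d\to\infty$. Since $\mu_{i-1}(d)\le d^{i-1}$, the
statement follows.
\end{proof}

This establishes \eqref{est1} and \eqref{est2}, and completes the proof
of Theorem~\ref{sparsethm}.

\section{Examples}\label{examples}

\begin{example}[Complete graphs]
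For $K_4$ we have $d=v=3$, and Theorem~\ref{main} gives
$$\csm(X_{K_4})=3H+9H^2+14H^3+12H^4+\cdots\quad.$$
In this case $q$ is an isomorphism, so $X_{K_4}$ is the discriminant of
plane conics; the result agrees with the machine computation in
\cite{Alu03}, \S4. The sign of $a_4$ changes between nine and ten
vertices: it equals $5852$ for $K_9$, while
$$\csm(X_{K_{10}})=36H+324H^2+16206H^3-2646H^4+\cdots$$
in $\Pbb^{44}$. For $K_{11}$ we get $a_4=-42450$, and
Corollary~\ref{dense} applies to all larger complete graphs.
\end{example}

\begin{example}[Banana graphs]
The graph with two vertices and five parallel edges has $d=4$, $v=1$.
Its class is computed in \cite{AM09}:
$$4H+4H^2+14H^3+4H^4\quad.$$
The first three coefficients are the ones given by Theorem~\ref{main}.
The formula for $a_4$ would give $-6$, so it does not extend to all
$2$-connected graphs. Here $\cB_G$ contains the coordinate axes, which
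have codimension~$4$.
\end{example}

\begin{example}[Regular graphs]\label{regular}
Fix $p\ge 3$, and consider a random $p$-regular graph on $m$ vertices,
as $m\to\infty$ with $pm$ even. There is an $\eta>0$ such that, with
probability tending to~$1$, every set $U$ of at most $m/2$ vertices is
joined to its complement by at least $\eta|U|$ edges \cite{Bol88}. For
any $g$, the probability that the girth exceeds $g$ has a positive
limit \cite{Bol80}.

Take a graph with both properties, where $g\ge k+pk/\eta$, and let
$(A,B)$ be a separation of order $\le k$. At most $pk$ edges leave the
smaller of the sets $V(A)\smallsetminus V(B)$ and
$V(B)\smallsetminus V(A)$, so this set has at most $pk/\eta$ elements.
The corresponding side has at most $g$ vertices, and hence is a forest.
Thus the graph is $k$-robust.

By Theorem~\ref{sparsethm}, a positive proportion of large $p$-regular
graphs violate the positivity conjecture, for every $p\ge 3$.
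\end{example}

\begin{example}[Primitive $\phi^4$ graphs]
A graph is {\em primitive log-divergent\/} if $n=2d$, while $n'>2d'$
for the subgraph formed by any nonempty proper subset of the edges.
Suppose that $\widehat G$ is $4$-regular, and that at least six edges
leave every set $U$ of vertices such that $U$ and its complement both
have at least two elements. Then removing a vertex from $\widehat G$
gives a primitive log-divergent graph $G$ of $\phi^4$ theory
\cite{Sch}.

Choose $\widehat G$ as in Example~\ref{regular}, with $p=4$, so that it
is $(k+4)$-robust and has girth greater than $5/\eta$. If
$2\le|U|\le m/2$ and at most five edges leave $U$, then
$|U|\le 5/\eta$, so $U$ induces a forest. But then at least
$2|U|+2\ge 6$ edges leave $U$. So no such $U$ exists, and $G$ is
primitive.

The valences of $G$ are $3$ and $4$. A separation of $G$ of order
$\le k$ extends to a separation of $\widehat G$ of order $\le k+4$, by
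adding the four missing edges to one side. Hence $G$ is $k$-robust, and
Theorem~\ref{sparsethm} applies. There are therefore infinitely many
primitive log-divergent $\phi^4$ graphs for which $\csm(X_G)$ has a
negative coefficient.
\end{example}

\begin{thebibliography}{MMMSV}

\bibitem[Alu03]{Alu03} P.~Aluffi, {\em Computing characteristic classes
of projective schemes}, J. Symbolic Comput. 35 (2003), 3--19.

\bibitem[Alu12]{Alu12} P.~Aluffi, {\em Chern classes of graph
hypersurfaces and deletion-contraction relations}, Mosc. Math. J. 12
(2012), 671--700.

\bibitem[AM09]{AM09} P.~Aluffi and M.~Marcolli, {\em Feynman motives of
banana graphs}, Commun. Number Theory Phys. 3 (2009), 1--57.

\bibitem[AM11]{AM11} P.~Aluffi and M.~Marcolli, {\em Algebro-geometric
Feynman rules}, Int. J. Geom. Methods Mod. Phys. 8 (2011), 203--237.

\bibitem[BM]{BM} D.~Bath and M.~Musta\c{t}\u{a}, {\em On singularities
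of determinantal hypersurfaces}, arXiv:2601.22072.

\bibitem[BEK]{BEK} S.~Bloch, H.~Esnault, and D.~Kreimer, {\em On
motives associated to graph polynomials}, Comm. Math. Phys. 267 (2006),
181--225.

\bibitem[Bol80]{Bol80} B.~Bollob\'as, {\em A probabilistic proof of an
asymptotic formula for the number of labelled regular graphs}, European
J. Combin. 1 (1980), 311--316.

\bibitem[Bol88]{Bol88} B.~Bollob\'as, {\em The isoperimetric number of
random regular graphs}, European J. Combin. 9 (1988), 241--244.

\bibitem[Bri]{Bri} M.~Brion, {\em Groupe de Picard et nombres
caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58
(1989), 397--424.

\bibitem[CIM]{CIM} E.~Curtis, D.~Ingerman, and J.~Morrow, {\em Circular
planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998),
115--150.

\bibitem[DPSW]{DPSW} G.~Denham, D.~Pol, M.~Schulze, and U.~Walther,
{\em Graph hypersurfaces with torus action and a conjecture of Aluffi},
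Commun. Number Theory Phys. 15 (2021); arXiv:2005.02673.

\bibitem[DSW]{DSW} G.~Denham, M.~Schulze, and U.~Walther, {\em Matroid
connectivity and singularities of configuration hypersurfaces}, Lett.
Math. Phys. 111 (2021); arXiv:1902.06507.

\bibitem[DP]{DP} A.~Dimca and S.~Papadima, {\em Hypersurface
complements, Milnor fibers and higher homotopy groups of arrangements},
Ann. of Math. 158 (2003), 473--507.

\bibitem[GM]{GM} M.~Grohe and D.~Marx, {\em Structure theorem and
isomorphism test for graphs with excluded topological subgraphs}, SIAM
J. Comput. 44 (2015), 114--159; arXiv:1111.1109.

\bibitem[HT]{HT} J.~Harris and L.~Tu, {\em On symmetric and
skew-symmetric determinantal varieties}, Topology 23 (1984), 71--84.

\bibitem[Huh]{Huh} J.~Huh, {\em Milnor numbers of projective
hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math.
Soc. 25 (2012), 907--927.

\bibitem[MMMSV]{MMMSV} L.~Manivel, M.~Micha{\l}ek, L.~Monin,
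T.~Seynnaeve, and M.~Vodi\v{c}ka, {\em Complete quadrics: Schubert
calculus for Gaussian models and semidefinite programming}, J. Eur.
Math. Soc. 26 (2024); arXiv:2011.08791.

\bibitem[Meh]{Meh} M.~L.~Mehta, {\em Random matrices}, third edition,
Elsevier, 2004.

\bibitem[Oxl]{Oxl} J.~Oxley, {\em Matroid theory}, second edition,
Oxford University Press, 2011.

\bibitem[Pat]{Pat} E.~Patterson, {\em On the singular structure of
graph hypersurfaces}, Commun. Number Theory Phys. 4 (2010), 659--708.

\bibitem[RS]{RS} N.~Robertson and P.~Seymour, {\em Graph minors. XIII.
The disjoint paths problem}, J. Combin. Theory Ser. B 63 (1995),
65--110.

\bibitem[Sch]{Sch} O.~Schnetz, {\em Quantum periods: a census of
$\phi^4$-transcendentals}, Commun. Number Theory Phys. 4 (2010), 1--47.

\bibitem[Str]{Str} J.~Stryker, {\em Chern-Schwartz-MacPherson classes
of graph hypersurfaces and Schubert varieties}, Ph.D. thesis, Florida
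State University, 2011.

\bibitem[SU]{SU} B.~Sturmfels and C.~Uhler, {\em Multivariate
Gaussians, semidefinite matrix completion, and convex algebraic
geometry}, Ann. Inst. Statist. Math. 62 (2010), 603--638.

\bibitem[Tho]{Tho} C.~Thomassen, {\em Girth in graphs}, J. Combin.
Theory Ser. B 35 (1983), 129--141.

\end{thebibliography}

\end{document}
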